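\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarkth}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\def\M{\mathcal{M}}
\def\Ham{\mathcal{H}}
\def\T{\mathcal{T}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\s{{\mathfrak{s}}}
\def\so{\mathfrak{so}}
\def\SO{\mathrm{SO}}
\def\ad{\mathrm{ad}}
\def\Id{\mathrm{Id}}
\def\red{{\mathrm{red}}}
\def\nh{{\mathrm{nh}}}

\title{Necessary and sufficient conditions for twisted Poisson reduction
and hamiltonization of nonholonomic systems}
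\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For nonholonomic systems with symmetries satisfying the dimension assumption,
we determine exactly when a semi-basic dynamical gauge transformation makes the
reduced bracket twisted Poisson, and when it makes it conformally Poisson. The
conditions are stated in terms of a connection and three tensors read from the
equations of motion, and they assume neither Chaplygin symmetries nor first
integrals. When they fail, no other smooth bracket describing the reduced free
motion has the corresponding property. As an application we settle the
hamiltonization problem for the Chaplygin sphere in $\R^n$, $n\geq4$, with the
energy as hamiltonian: a smooth Poisson bracket and time reparametrization
exist if and only if the inertia operator is $\mathrm{Ad}$-invariant.
\end{abstract}

\tableofcontents

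\section{Introduction}

The equations of a mechanical system with nonintegrable velocity constraints
are generated by the energy through a bracket that violates the Jacobi
identity. After reduction by symmetries this identity is sometimes recovered,
fully or in a weakened form. The purpose of this paper is to say exactly when
this happens.

We consider a manifold $Q$ with a kinetic energy metric $\kappa$, a potential
$U$ and a constraint distribution $D\subset TQ$, all invariant under a free and
proper action of a Lie group $G$. The phase space
$\M=\kappa^\sharp(D)\subset T^*Q$ carries the nonholonomic bivector $\pi_\nh$
and the nonholonomic vector field $X_\nh$. Let $V$ be the distribution tangent
to the orbits in $Q$ and let $S=D\cap V$. The {\it dimension assumption} of
\cite{BKMM} is
\begin{equation}\label{Eq:Dim}
TQ=D+V .
\end{equation}
An invariant 2-form $B$ with ${\bf i}_{X_\nh}B=0$ can be used to modify
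$\pi_\nh$ without changing the motion. This is a {\it dynamical gauge
transformation} \cite{BGN}, and it leads to a bivector $\pi^B_\red$ on $\M/G$.
One looks for $B$ such that $\pi^B_\red$ is twisted Poisson, so that it has
almost symplectic leaves, or conformally Poisson, so that the reduced system is
hamiltonian in a new time.

The results closest to ours are the following. All of them assume
\eqref{Eq:Dim}.
\begin{enumerate}
\item[$(a)$] Suppose that $D$ has a complement $W$ generated by an ideal of
$\mathfrak g$ (the {\it vertical-symmetry condition}). Suppose also that there
is an invariant dynamical gauge $B$, vanishing along $W$, such that
$B+\langle\mathcal J,\mathcal K_{\mathcal W}\rangle$ descends to $\M/G$, where
the second term pairs the momentum map with the curvature of $D$ relative to
$W$. Using her Jacobiator formula, Balseiro \cite[Sec.~6.3]{Bal} proved that
$\pi^B_\red$ is then gauge related to a Poisson structure, hence twisted
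Poisson. See also \cite{BF}.
\item[$(b)$] Garc\'ia-Naranjo and Montaldi \cite{GNMo} used gauge
transformations built from 3-forms to turn invariant {\it horizontal gauge
momenta} (linear first integrals generated by sections of $S$) into Casimirs.
Balseiro and Yapu \cite{BY} obtained the conclusion of $(a)$ when there are
$\operatorname{rank}S$ independent such integrals. The same hypothesis
underlies the reduction theory of \cite{BM}.
\item[$(c)$] If $S=0$, Garc\'ia-Naranjo and Marrero \cite{GNMa} showed that the
standard reduced 2-form has a conformal factor depending only on the position
if and only if the system is {\it $\phi$-simple}.
\end{enumerate}
The conditions in $(a)$ and $(b)$ are only sufficient, and $(c)$ concerns one
particular bracket. So these results cannot show that a given system has no
bracket of the desired kind.

Our first main result, Theorem~\ref{T:Twisted}, replaces the hypotheses of
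$(a)$ and $(b)$ by a necessary and sufficient condition: the momentum equation
must be that of a transitive Lie algebroid. When this holds we construct the
gauge transformation and the Poisson structure. Both earlier hypotheses imply
our condition (Proposition~\ref{P:Earlier}), and there are rolling systems that
satisfy it but neither of them (Section~\ref{Ss:Hyper}). Our second main
result, Theorem~\ref{T:Ham}, is the analogous criterion for hamiltonization,
for any rank of $S$ and any dimension of $Q/G$.

The necessity part of both theorems goes beyond gauge transformations. It
applies to every smooth bivector, defined near the states of rest, for which
the kinetic energy generates the reduced free motion, and to time changes that
depend on the momenta. The reason is that such a bivector has a linear part,
which comes from a 3-form and inherits the relevant identities
(Theorem~\ref{T:Linear}).

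This allows us to treat the $n$-dimensional Chaplygin sphere of Fedorov and
Kozlov \cite{FK}. It is hamiltonizable for $n=3$ \cite{BoMa}. For general $n$,
hamiltonian descriptions are known for the homogeneous ball \cite{HGN} and, on
the zero level of the $\SO(n-1)$-momentum, for a special family of inertia
operators \cite{Jo}. The general problem is listed as open in
\cite{Jo,Ho,GN}. In Theorem~\ref{T:Ball} we prove that for $n\geq4$ the system
is hamiltonizable exactly when its inertia operator is $\mathrm{Ad}$-invariant.
For a physical rigid body this means that all moments of inertia are equal. As
in \cite{Bal,BY}, the hamiltonian is always the energy; we make no claim about
formulations in which another first integral plays this role.

\medskip
\noindent{\it Outline of the paper}. Section~\ref{S:Prelim} fixes conventions
and describes the linear brackets that generate the reduced motion.
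Section~\ref{S:Linear} reduces the general case to the linear one. The two
criteria are proved in Sections~\ref{S:Twisted} and~\ref{S:Ham}, and they are
applied to rolling balls in Section~\ref{S:Examples}. The Appendix recalls the
structure equations of a transitive Lie algebroid.

\section{Linear almost Poisson brackets and nonholonomic systems}
\label{S:Prelim}

\subsection{Gauge transformations and linear brackets}

All objects are smooth, and our sign conventions are those of \cite{Bal}. For a
bivector field $\pi$ we write $\{f_1,f_2\}=\pi(df_1,df_2)$,
$\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$ and $X_f=\{\cdot,f\}$. Given a closed
3-form $\phi$, we call $\pi$ {\it $\phi$-twisted Poisson} if
$$
\mathrm{Jac}_\pi(f_1,f_2,f_3):=\{f_1,\{f_2,f_3\}\}+\mbox{cyclic}
=\phi(X_{f_1},X_{f_2},X_{f_3}).
$$
The {\it gauge transformation} of $\pi$ by a 2-form $B$ is given by
$\pi_B^\sharp=\pi^\sharp\circ(\Id+B^\flat\circ\pi^\sharp)^{-1}$, when the
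inverse exists. It has the same Casimirs as $\pi$, and it is
$(\phi-dB)$-twisted if $\pi$ is $\phi$-twisted (\cite{SW},
\cite[Sec.~4.3]{Bal}).

Suppose that $\pi$ lives on the total space of a vector bundle, that functions
on the base commute, and that $B$ is {\it semi-basic}, i.e., it vanishes on
vectors tangent to the fibers. Then $(B^\flat\circ\pi^\sharp)^2=0$, so $\pi_B$
exists and
\begin{equation}\label{Eq:Gauge}
\{f_1,f_2\}_B=\{f_1,f_2\}+B(X_{f_1},X_{f_2}).
\end{equation}

\subsubsection*{Linear bivector fields}

Let $A\to N$ be a vector bundle with a fiber metric $g$, which we use to
identify $A^*$ with $A$. A section $a$ defines the function $\hat a(v)=g(a,v)$
on $A$. Given a bundle map $\varrho:A\to TN$, a {\it bracket with anchor
$\varrho$} is a skew-symmetric $\R$-bilinear operation on $\Gamma(A)$ such that
$[a,hb]=h[a,b]+\varrho(a)(h)\,b$ for $h\in C^\infty(N)$. The relations
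\begin{equation}\label{Eq:LinBiv}
\{h_1,h_2\}=0,\qquad \{h,\hat a\}=\varrho(a)(h),\qquad
\{\hat a,\hat b\}=-\widehat{[a,b]}
\end{equation}
define a bivector on $A$, and bivectors of this form are called {\it linear}.
The bivector is Poisson if and only if the bracket is a {\it Lie bracket},
i.e., satisfies the Jacobi identity; see \cite{LMM}.

Multiplying a linear bivector by $f\in C^\infty(N)$ multiplies its bracket and
its anchor by $f$. A semi-basic 2-form that is linear on the fibers can be
written as $\mathcal B_v=-g(\beta(\cdot,\cdot),v)$ with
$\beta\in\Omega^2(N;A)$. By \eqref{Eq:Gauge}, the gauge transformation by
$\mathcal B$ keeps the anchor and changes the bracket to
\begin{equation}\label{Eq:beta}
[a,b]+\beta(\varrho a,\varrho b).
\end{equation}

Let $\Ham_0(v)=\frac12g(v,v)$. In a local orthonormal frame
$\Ham_0=\frac12\sum\hat e_\alpha^{\,2}$. Hence \eqref{Eq:LinBiv} and the
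Leibniz rule give, along any section $v$,
\begin{equation}\label{Eq:Motion}
\{h,\Ham_0\}(v)=\varrho(v)(h),\qquad
\{\hat a,\Ham_0\}(v)=g([v,a],v)+\tfrac12\varrho(a)\big(g(v,v)\big).
\end{equation}

\subsection{Brackets describing the reduced dynamics}

For a nonholonomic system as in the Introduction we put $N=Q/G$, which we
assume to be connected, and $A=D/G$. Sections of $A$ are invariant vector
fields with values in $D$. The metric $\kappa$ induces a fiber metric $g$, and
the projection $Q\to N$ induces a map $\varrho:A\to TN$, which is onto exactly
when \eqref{Eq:Dim} holds. We identify $\M/G=A^*=A$. The reduction of
$\pi_\nh$ is the linear bivector with anchor $\varrho$ and bracket
$$
[a,b]_D=P[a,b],
$$
where $P:TQ\to D$ is the orthogonal projection and the right-hand side uses the
Lie bracket of vector fields (\cite{LMM}, \cite[Sec.~2.2]{GNMo}). The reduced
energy is $\Ham_0+U$. We denote by $X_0$ the reduced nonholonomic vector field
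for $U=0$.

\begin{definition}\label{D:Adm}
A bivector field $\pi$, defined on a neighborhood of the zero section of
$\M/G$, is {\it admissible} if $\{\cdot,\Ham_0\}=X_0$. The system is {\it
hamiltonizable} if there are an admissible $\pi$ and a positive function $f$ on
its domain such that $f\pi$ is Poisson.
\end{definition}

Thus the system is hamiltonizable if some positive multiple $fX_0$ is the
hamiltonian vector field of $\Ham_0$ for some Poisson structure near the zero
section.

A change of potential alters $X_\nh$ by a vector field tangent to the fibers of
$\tau:\M\to Q$. So an invariant 2-form $B$ that is semi-basic for $\tau$ and
dynamical for one invariant potential is dynamical for all of them, and
$\pi^B_\red$ is then admissible. The following examples were introduced in
\cite[Sec.~3]{GNMo}. For $\sigma\in\Gamma(\bigwedge^3A^*)$, viewed as an
invariant section of $\bigwedge^3D^*$, set
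$$
B_\sigma(Z_1,Z_2)=-\sigma(P\,T\tau(Z_1),P\,T\tau(Z_2),v),
\qquad Z_1,Z_2\in T_{\kappa^\sharp(v)}\M .
$$
This form is invariant and semi-basic, and it is dynamical because
$T\tau(X_\nh)=v$. We write $\pi_\sigma$ for the resulting reduced bivector. It
is defined on all of $\M/G$ and describes the reduced dynamics for every
invariant potential. By \eqref{Eq:Gauge} it is linear, with anchor $\varrho$
and bracket
$$
g([a,b]_\sigma,c)=g([a,b]_D,c)+\sigma(a,b,c).
$$

\begin{lemma}\label{L:sigma}
A linear bivector on $A$ is admissible if and only if it equals $\pi_\sigma$
for some $\sigma\in\Gamma(\bigwedge^3A^*)$.
\end{lemma}

\begin{proof}
By the first formula in \eqref{Eq:Motion}, an admissible linear bivector has
anchor $\varrho$. For any bracket with this anchor,
$\sigma(a,b,c):=g([a,b]-[a,b]_D,c)$ is a tensor, skew in $a$ and $b$. By the
second formula, admissibility means that $\sigma(v,a,v)=0$ for all $v$ and $a$,
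that is, that $\sigma$ is totally skew.
\end{proof}

\section{The linear part of a reduced bracket}\label{S:Linear}

We now show that nothing is lost by considering only the bivectors
$\pi_\sigma$. The tool is fiberwise rescaling, a standard device in Poisson
geometry. For a Poisson bivector the limit below is the Lie algebroid on the
conormal bundle of a coisotropic submanifold \cite{We}.

\begin{theorem}\label{T:Linear}
Each admissible bivector $\pi$ determines a section
$\sigma\in\Gamma(\bigwedge^3A^*)$ with the following properties.
\begin{enumerate}
\item[$(i)$] If $f>0$ and $f\pi$ is Poisson, then $f_0\pi_\sigma$ is Poisson,
where $f_0\in C^\infty(N)$ is the restriction of $f$ to the zero section.
\item[$(ii)$] If \eqref{Eq:Dim} holds and $\pi$ is twisted Poisson, then
$\pi_\sigma$ is the gauge transformation of a linear Poisson structure with
anchor $\varrho$ by a semi-basic 2-form that is linear on the fibers.
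\end{enumerate}
\end{theorem}

\begin{proof}
Let $\chi_t(v)=tv$ and, for $t>0$, let $\pi_t=t\,\chi_t^*\pi$. Take coordinates
$x^i$ on $N$ and $p_\alpha=\hat e_\alpha$ for an orthonormal frame. Then
\begin{equation}\label{Eq:Scaled}
\begin{gathered}
\{x^i,x^j\}_t=t\,\{x^i,x^j\}(x,tp),\qquad
\{x^i,p_\alpha\}_t=\{x^i,p_\alpha\}(x,tp),\\
\{p_\alpha,p_\beta\}_t=t^{-1}\{p_\alpha,p_\beta\}(x,tp).
\end{gathered}
\end{equation}
Admissibility of $\pi$ reads
\begin{equation}\label{Eq:AdmCoord}
\sum_\beta\{x^i,p_\beta\}\,p_\beta=X_0(x^i),\qquad
\sum_\beta\{p_\alpha,p_\beta\}\,p_\beta=X_0(p_\alpha).
\end{equation}
By \eqref{Eq:Motion}, the right-hand sides are homogeneous in $p$ of degrees
one and two. Differentiating the second identity at $p=0$ gives
$\{p_\alpha,p_\beta\}(x,0)=0$. Therefore $\pi_t$ extends, smoothly in $(t,v)$,
to a neighborhood of $\{0\}\times A$ in $\R\times A$. By \eqref{Eq:Scaled} its
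value at $t=0$ is a linear bivector. By homogeneity each $\pi_t$ satisfies
\eqref{Eq:AdmCoord}, so the limit is admissible. By Lemma~\ref{L:sigma} it
equals some $\pi_\sigma$.

$(i)$: For $t>0$ the bivector $(f\circ\chi_t)\,\pi_t=t\,\chi_t^*(f\pi)$ is
Poisson. This family is smooth at $t=0$, where it equals $f_0\pi_\sigma$.

$(ii)$: Let $\pi$ be $\phi$-twisted, and denote by $X^t_f$ the hamiltonian
vector fields of $\pi_t$. The bivector $\chi_t^*\pi$ is $\chi_t^*\phi$-twisted.
The two sides of the twisted Jacobi identity are quadratic and cubic in the
bivector, so
\begin{equation}\label{Eq:tJac}
t\,\mathrm{Jac}_{\pi_t}(f_1,f_2,f_3)
=(\chi_t^*\phi)(X^t_{f_1},X^t_{f_2},X^t_{f_3}).
\end{equation}
Apply this to $\hat a,\hat b,\hat c$ and let $t\to0$. We find that the pullback
of $\phi$ to the zero section vanishes on $(\varrho a,\varrho b,\varrho c)$.
Since $\varrho$ is onto, $\chi_0^*\phi=0$. Hence
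$$
\phi_1=\lim_{t\to0}t^{-1}\chi_t^*\phi=\frac{d}{dt}\Big|_{t=0}\chi_t^*\phi
$$
is a closed 3-form on $A$. Dividing \eqref{Eq:tJac} by $t$ shows that
$\pi_\sigma$ is $\phi_1$-twisted.

In coordinates, $\phi_1$ is a combination of the forms
$p_\alpha\,dx^i\wedge dx^j\wedge dx^l$ and $dp_\alpha\wedge dx^i\wedge dx^j$,
with coefficients depending only on $x$. Let
$E=\sum p_\alpha\partial_{p_\alpha}$ be the Euler vector field. Then
$\mathcal B=-{\bf i}_E\phi_1$ is semi-basic and linear on the fibers, and
$d\mathcal B=-\mathcal L_E\phi_1=-\phi_1$. The gauge transformation $\Lambda$
of $\pi_\sigma$ by $-\mathcal B$ is linear with anchor $\varrho$, and it is
twisted by $\phi_1+d\mathcal B=0$. So $\Lambda$ is Poisson, and $\pi_\sigma$ is
its gauge transformation by $\mathcal B$.
\end{proof}

For completely nonholonomic constraints, the dimension assumption is therefore
no restriction on the hamiltonization problem.

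\begin{corollary}
If $D$ is bracket generating and the system is hamiltonizable, then
\eqref{Eq:Dim} holds.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:Linear}$(i)$, $f_0\varrho$ is the anchor of a Lie bracket, so
$\varrho(\Gamma(A))$ is a Lie algebra of vector fields. The iterated brackets
of invariant sections of $D$ span $TQ$, and they project to elements of
$\varrho(\Gamma(A))$. Hence $\varrho$ is onto.
\end{proof}

\begin{remark}
Smoothness at the zero section cannot be dropped from Definition~\ref{D:Adm}.
We have $[E,X_0]=X_0$, $X_0(\Ham_0)=0$ and $E(\Ham_0)=2\Ham_0$. So, for every
system, $(2\Ham_0)^{-1}X_0\wedge E$ is a Poisson structure on the complement of
the zero section that satisfies $\{\cdot,\Ham_0\}=X_0$. This is an instance of
Hojman's construction, see \cite{BBM}.
\end{remark}

\section{Twisted Poisson structures on the reduced space}\label{S:Twisted}

From now on we assume \eqref{Eq:Dim}.

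\subsection{The invariants of the reduced equations}

Let $\s=S/G=\ker\varrho$. For $Y\in TN$, let $Y^h\in A$ be the unique vector
orthogonal to $\s$ with $\varrho(Y^h)=Y$, and put $\bar g(Y,Z)=g(Y^h,Z^h)$. The
letters $\xi,\zeta$ denote sections of $\s$. To any bracket with anchor
$\varrho$ we attach four objects:
\begin{equation}\label{Eq:Inv}
\begin{aligned}
C(\xi;\zeta)&=g([\xi,\zeta],\xi),\\
g(\nabla_Y\zeta,\xi)&=g([Y^h,\zeta],\xi)+g([\xi,\zeta],Y^h),\\
g(F(Y,Z),\xi)&=g([Y^h,Z^h],\xi)+g([\xi,Z^h],Y^h),\\
\T(Y;Z)&=g([Y^h,Z^h]-[Y,Z]^h,Y^h).
\end{aligned}
\end{equation}
By the Leibniz rule, $\nabla$ is a linear connection on $\s$ and $F$ is an
$\s$-valued bilinear form on $TN$, which need not be skew. Likewise $C$ and
$\T$ are tensors, quadratic in the first argument and linear in the second. We
call $(C,\nabla,F,\T)$ the {\it invariants} of the bracket. Unless another
bracket is named, these symbols refer to $[\cdot,\cdot]_D$.

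\begin{lemma}\label{L:Inv}
A bracket with anchor $\varrho$ defines an admissible bivector if and only if
its invariants are those of $[\cdot,\cdot]_D$.
\end{lemma}

\begin{proof}
Adding a totally skew $\sigma$ to $g([\cdot,\cdot],\cdot)$ changes none of the
right-hand sides of \eqref{Eq:Inv}. So the condition is necessary by
Lemma~\ref{L:sigma}. Conversely, substituting $v=\xi+Y^h$ in \eqref{Eq:Motion}
gives, for any bracket with anchor $\varrho$ and its own invariants,
\begin{align}
\{\hat\zeta,\Ham_0\}(v)&=C(\xi;\zeta)+g(\nabla_Y\zeta,\xi)-g(F(Y,Y),\zeta),
\label{Eq:Mom}\\
\{\widehat{Z^h},\Ham_0\}(v)&=-g(\nabla_Z\xi,\xi)+g(F(Y,Z),\xi)+\T(Y;Z)
+\bar g([Y,Z],Y)+\tfrac12Z\big(g(v,v)\big).\label{Eq:Shape}
\end{align}
Thus the invariants determine the vector field $\{\cdot,\Ham_0\}$.
\end{proof}

Formula \eqref{Eq:Mom} is a form of the momentum equation of \cite{BKMM}. Let
$\bar\nabla$ be the Levi-Civita connection of $\bar g$, and let
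$\mu=g(\xi,\cdot)\in\s^*$. Along a free motion $v(t)=\xi(t)+u(t)^h$, formulas
\eqref{Eq:Mom} and \eqref{Eq:Shape} become
\begin{equation}\label{Eq:Curves}
\begin{aligned}
(\nabla_t\mu)(\zeta)&=C(\xi;\zeta)-g(F(u,u),\zeta),\\
\bar g(\bar\nabla_tu,Z)&=\tfrac12(\nabla_Zg)(\xi,\xi)+g(F(u,Z),\xi)+\T(u;Z).
\end{aligned}
\end{equation}
So the invariants can be read from the equations of motion by sorting terms
according to their degree in $\xi$.

\subsection{Reduced brackets gauge related to Poisson structures}

Let $[\cdot,\cdot]_\s$ be a smooth field of Lie algebra structures on the
fibers of $\s$, let $\nabla'$ be a connection on $\s$ with curvature
$R^{\nabla'}(Y,Z)=[\nabla'_Y,\nabla'_Z]-\nabla'_{[Y,Z]}$, and let
$F_0\in\Omega^2(N;\s)$. We call $([\cdot,\cdot]_\s,\nabla',F_0)$ a {\it
structure triple} if
\begin{equation}\label{Eq:Structure}
\nabla'[\cdot,\cdot]_\s=0,\qquad
R^{\nabla'}(Y,Z)\zeta=[F_0(Y,Z),\zeta]_\s,\qquad d^{\nabla'}F_0=0 .
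\end{equation}
By Lemma~\ref{L:App}, applied to the splitting $Y\mapsto Y^h$, structure
triples correspond to Lie brackets $[\cdot,\cdot]_\Lambda$ with anchor
$\varrho$. Given such a bracket and $\beta\in\Omega^2(N;A)$, let $\beta^\s$ be
the orthogonal projection of $\beta$ to $\s$. Substituting \eqref{Eq:App} in
\eqref{Eq:Inv}, we see that the invariants of
$[a,b]_\Lambda+\beta(\varrho a,\varrho b)$ are, in order,
\begin{equation}\label{Eq:InvTwisted}
g([\xi,\zeta]_\s,\xi),\qquad \nabla',\qquad F_0+\beta^\s,\qquad
g(\beta(Y,Z),Y^h).
\end{equation}

\begin{theorem}\label{T:Twisted}
For a nonholonomic system with symmetries satisfying \eqref{Eq:Dim}, with any
invariant potential, the following are equivalent.
\begin{enumerate}
\item[$(i)$] Some admissible bivector is twisted Poisson.
\item[$(ii)$] There is an invariant semi-basic dynamical gauge $B$ such that
$\pi^B_\red$ is twisted Poisson.
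\item[$(iii)$] There is $\sigma\in\Gamma(\bigwedge^3A^*)$ such that
$\pi_\sigma$ is gauge related to a linear Poisson structure $\Lambda$ on
$\M/G$.
\item[$(iv)$] The form $F$ is skew, and $\nabla$ is part of a structure triple
$([\cdot,\cdot]_\s,\nabla,F_0)$ such that
$C(\xi;\zeta)=g([\xi,\zeta]_\s,\xi)$.
\end{enumerate}
Given a triple as in $(iv)$, one can take in $(iii)$ the Poisson structure
$\Lambda$ that it defines, and
$\sigma(a,b,c)=g\big([a,b]_\Lambda+\beta(\varrho a,\varrho b)-[a,b]_D,\,c\big)$,
where
\begin{equation}\label{Eq:betaDef}
\beta(Y,Z)=F(Y,Z)-F_0(Y,Z)+\big(\varrho[Y^h,Z^h]_D-[Y,Z]\big)^h .
\end{equation}
Then $\pi_\sigma$ is the gauge transformation of $\Lambda$ by
$\mathcal B_v=-g(\beta(\cdot,\cdot),v)$, and it is $(-d\mathcal B)$-twisted.
\end{theorem}

\begin{proof}
The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ follow from the facts
collected in Section~\ref{S:Prelim}.

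$(i)\Rightarrow(iv)$: By Theorem~\ref{T:Linear}$(ii)$ and \eqref{Eq:beta}, some
$[a,b]_\sigma$ equals $[a,b]_\Lambda+\beta(\varrho a,\varrho b)$, where
$[\cdot,\cdot]_\Lambda$ is a Lie bracket with anchor $\varrho$. By
Lemma~\ref{L:Inv}, the list \eqref{Eq:InvTwisted} is equal to
$(C,\nabla,F,\T)$. Its first three entries give $(iv)$.

$(iv)\Rightarrow(iii)$: The last term of \eqref{Eq:betaDef} is tensorial and
skew, and $F$ is skew, so $\beta\in\Omega^2(N;A)$. We have
$F_0+\beta^\s=F$ and $g(\beta(Y,Z),Y^h)=\T(Y;Z)$. By \eqref{Eq:InvTwisted}, the
bracket $[a,b]_\Lambda+\beta(\varrho a,\varrho b)$ has invariants
$(C,\nabla,F,\T)$. By Lemmas~\ref{L:Inv} and~\ref{L:sigma} it equals
$[a,b]_\sigma$ for a totally skew $\sigma$. The remaining claims follow from
\eqref{Eq:beta}.
\end{proof}

\begin{remark}
Condition $(iv)$ involves only $C$, $\nabla$ and the symmetric part of $F$,
which are the three terms of \eqref{Eq:Mom}. By \eqref{Eq:InvTwisted} with
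$\beta=0$, it says that some Lie bracket with anchor $\varrho$ has the same
momentum equation as the system. The unknown $[\cdot,\cdot]_\s$ is parallel, so
it is determined by a Lie algebra structure on a single fiber. The form $F_0$
is then determined by $R^\nabla$ up to a 2-form with values in the center.
\end{remark}

\begin{corollary}
Let $\pi_\sigma$ be constructed from a triple as in
Theorem~\ref{T:Twisted}$(iv)$, and let $\mu:A^*\to\s^*$ be the restriction map.
The Casimirs of $\pi_\sigma$ are the functions $c\circ\mu$, where
$c\in C^\infty(\s^*)$ is invariant under parallel transport and constant on the
coadjoint orbits of $[\cdot,\cdot]_\s$. They are first integrals for every
invariant potential.
\end{corollary}

\begin{proof}
We may compute the Casimirs with $\Lambda$. The hamiltonian vector fields of
functions on $N$ span the tangent spaces to the fibers of $\mu$, so a function
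commutes with $C^\infty(N)$ if and only if it has the form $c\circ\mu$. Since
$X_{\widehat{Y^h}}(\hat\xi)=\widehat{\nabla_Y\xi}$ and
$X_{\hat\zeta}(\hat\xi)=\widehat{[\zeta,\xi]_\s}$, these two vector fields
project under $\mu$ to the horizontal lift of $Y$ and to a generator of the
coadjoint action.
\end{proof}

\subsection{Relation with the known sufficient conditions}

An invariant horizontal gauge momentum is a first integral $\hat\zeta$ with
$\zeta\in\Gamma(\s)$. The potential does not contribute to the derivative of
$\hat\zeta$, because $\varrho(\zeta)=0$. By \eqref{Eq:Mom}, $\hat\zeta$ is a
first integral if and only if
\begin{equation}\label{Eq:HGM}
C(\,\cdot\,;\zeta)=0,\qquad\nabla\zeta=0,\qquad
g(F(Y,Y),\zeta)=0\ \mbox{ for all }Y.
\end{equation}
For the search for these integrals through the momentum equation, and their
interpretation as parallel sections, see \cite{BS}.

\begin{proposition}\label{P:Earlier}
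\
\begin{enumerate}
\item[$(i)$] The hypotheses in $(a)$ of the Introduction imply the conditions
of Theorem~\ref{T:Twisted}.
\item[$(ii)$] The bundle $\s$ has a frame generating horizontal gauge momenta,
as in $(b)$, if and only if $F$ is skew, $C=0$ and $\nabla$ has trivial
holonomy. In this case Theorem~\ref{T:Twisted}$(iv)$ holds with
$[\cdot,\cdot]_\s=0$ and $F_0=0$.
\item[$(iii)$] If $\operatorname{rank}S=1$, the conditions of
Theorem~\ref{T:Twisted} hold if and only if a nonzero invariant horizontal
gauge momentum exists over a connected neighborhood of each point of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$: Let $P_D:TQ\to D$ be the projection along $W$. Invariant vector fields
commute with infinitesimal generators, and $W$ has a frame of such generators.
So the invariant sections of $W$ form an ideal in the Lie algebra of invariant
vector fields, and $[a,b]_\Lambda=P_D[a,b]$ is a Lie bracket on $A$ with anchor
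$\varrho$.

Let $\eta_j$ be a basis of $\mathfrak g$. It is shown in \cite[Sec.~6.3]{Bal}
that, under the hypotheses in $(a)$, the functions
$J_j(v)=\kappa(v,P_D(\eta_j)_Q)$ are first integrals of the unreduced system.
Write $\zeta\in\Gamma(\s)$ as $\sum\zeta^j(\eta_j)_Q$ with
$\zeta^j\in C^\infty(Q)$. Then $\hat\zeta=\sum\zeta^jJ_j$, so along an
invariant section $v$ of $D$ we get
$$
X_\nh(\hat\zeta)=\sum v(\zeta^j)\,J_j(v)=\kappa(v,P_D[v,\zeta])
=g([v,\zeta]_\Lambda,v).
$$
By \eqref{Eq:Motion}, $[\cdot,\cdot]_\Lambda$ has the same momentum equation
\eqref{Eq:Mom} as the system, which is condition $(iv)$.

$(ii)$: This is \eqref{Eq:HGM} applied to a frame.

$(iii)$: Here $C$ and $[\cdot,\cdot]_\s$ vanish, so $(iv)$ says that $F$ is
skew and $\nabla$ is flat. The claim follows from \eqref{Eq:HGM}.
\end{proof}

\section{Hamiltonization}\label{S:Ham}

For a twisted bracket, the tensor $\T$ and the difference $F-F_0$ are
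arbitrary, since they are absorbed in \eqref{Eq:betaDef}. The Jacobi identity
removes this freedom.

\begin{theorem}\label{T:Ham}
For a nonholonomic system with symmetries satisfying \eqref{Eq:Dim}, the
following are equivalent.
\begin{enumerate}
\item[$(i)$] The system is hamiltonizable.
\item[$(ii)$] There are $\sigma\in\Gamma(\bigwedge^3A^*)$ and a positive
$f\in C^\infty(N)$ such that $f\pi_\sigma$ is Poisson.
\item[$(iii)$] The form $F$ is skew, and there are a positive
$f\in C^\infty(N)$ and a field of Lie algebra structures $[\cdot,\cdot]_\s$
such that $([\cdot,\cdot]_\s,\nabla,F/f)$ is a structure triple and, with
$\theta=d\log f$,
$$
f\,C(\xi;\zeta)=g([\xi,\zeta]_\s,\xi),\qquad
\T(Y;Z)=\theta(Y)\,\bar g(Y,Z)-\theta(Z)\,\bar g(Y,Y).
$$
\end{enumerate}
The functions $f$ that occur in $(ii)$ and in $(iii)$ are the same. When these
conditions hold, $f$ times the reduced vector field is the hamiltonian vector
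field of $\Ham_0+U$ for $f\pi_\sigma$, for every invariant potential $U$.
\end{theorem}

\begin{proof}
The equivalence of $(i)$ and $(ii)$ follows from Theorem~\ref{T:Linear}$(i)$,
and the last claim holds because $\pi_\sigma$ describes the dynamics for every
$U$.

Fix a positive $f\in C^\infty(N)$, and consider the brackets $[\cdot,\cdot]$
with anchor $\varrho$ for which $f[\cdot,\cdot]$ is a Lie bracket. The anchor
$f\varrho$ has the right inverse $\ell(Y)=f^{-1}Y^h$, and the Leibniz rule
gives
$$
f[\ell Y,\zeta]=[Y^h,\zeta],\qquad
f[\ell Y,\ell Z]=f^{-1}\big([Y^h,Z^h]-\theta(Y)Z^h+\theta(Z)Y^h\big).
$$
By Lemma~\ref{L:App}, these brackets are exactly those of the form
\begin{gather*}
[\xi,\zeta]=f^{-1}[\xi,\zeta]_\s,\qquad [Y^h,\zeta]=\nabla'_Y\zeta,\\
{[Y^h,Z^h]}=[Y,Z]^h+\theta(Y)Z^h-\theta(Z)Y^h+fF_0(Y,Z),
\end{gather*}
for a structure triple $([\cdot,\cdot]_\s,\nabla',F_0)$. By \eqref{Eq:Inv},
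their invariants are
$$
f^{-1}g([\xi,\zeta]_\s,\xi),\qquad\nabla',\qquad fF_0,\qquad
\theta(Y)\,\bar g(Y,Z)-\theta(Z)\,\bar g(Y,Y).
$$
By Lemmas~\ref{L:sigma} and~\ref{L:Inv}, $(ii)$ holds for this $f$ if and only
if some structure triple makes this list equal to $(C,\nabla,F,\T)$. This is
$(iii)$.
\end{proof}

If $S=0$, only the condition on $\T$ remains. It says that the system is
$\phi$-simple in the sense of \cite{GNMa} up to a 3-form. In general, the
unknowns $f$ and $[\cdot,\cdot]_\s$ can be eliminated to give obstructions that
are computed directly from the invariants. For $\dim N\geq2$ define
$$
\theta_\T(Z)=\frac{1}{1-\dim N}\sum_i\T(e_i;Z),
$$
where $e_i$ is a $\bar g$-orthonormal basis.

\begin{corollary}\label{C:Obstr}
If $\dim N\geq2$ and the system is hamiltonizable, then $d\log f=\theta_\T$, so
the function $f$ in Theorem~\ref{T:Ham} is unique up to a constant factor.
Moreover,
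\begin{gather}
g(R^\nabla(Y,Z)\zeta,\zeta)+C(\zeta;F(Y,Z))=0,\label{Eq:O1}\\
d^\nabla F=\theta_\T\wedge F.\label{Eq:O2}
\end{gather}
\end{corollary}

\begin{proof}
The trace of the formula for $\T$ gives $\theta=\theta_\T$, and then
$d^\nabla(F/f)=0$ is \eqref{Eq:O2}. Finally,
$g(R^\nabla(Y,Z)\zeta,\zeta)=-f^{-1}g([\zeta,F(Y,Z)]_\s,\zeta)
=-C(\zeta;F(Y,Z))$.
\end{proof}

Our results apply equally to the restriction of the system to a connected open
subset of $N$. We say that the system is {\it hamiltonizable near a state of
rest} if some such nonempty restriction is hamiltonizable. The identities
\eqref{Eq:O1} and \eqref{Eq:O2} then hold on that subset.

\section{Examples}\label{S:Examples}

For $x,y\in\R^n$ we write $x\wedge y=xy^T-yx^T\in\so(n)$, and we use the inner
product $\langle\Omega,\Omega'\rangle=-\frac12\operatorname{tr}(\Omega\Omega')$.
In this section, a bracket of matrices without subscript is the commutator. We
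have
$$
\langle\Omega,x\wedge y\rangle=x\cdot\Omega y,\qquad
[\Omega,x\wedge y]=\Omega x\wedge y+x\wedge\Omega y .
$$
For a hypersurface of $\R^n$, $\nabla^0$ denotes the Levi-Civita connection of
the induced metric. On the bundle with fibers $\so(T_x)\subset\so(n)$ it is the
ordinary derivative followed by orthogonal projection.

\subsection{The homogeneous ball rolling on a hypersurface}\label{Ss:Hyper}

A ball in $\R^n$, $n\geq3$, of mass $m$, radius $r$ and inertia operator
$\lambda\,\Id$ rolls without slipping, with its center on a connected
hypersurface $\Sigma$. Let $\nu$ be the unit normal pointing from the contact
point to the center, and let $L=d\nu$. We have $Q=\Sigma\times\SO(n)$, and we
reduce by the group $G=\SO(n)$ of changes of the body frame. So $N=\Sigma$ and
$\s_x=\so(T_x\Sigma)$.

The velocity $u$ of the center and the spatial angular velocity $\omega$ are
related by $u=r\omega\nu$. Thus $\omega=\xi+r^{-1}u\wedge\nu$ with $\xi\in\s$,
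and twice the kinetic energy is $\lambda|\xi|^2+(m+\lambda/r^2)|u|^2$.
D'Alembert's principle states that
$$
m\,\dot u\cdot Z+\lambda\langle\dot\omega,\zeta+r^{-1}Z\wedge\nu\rangle=0
\qquad\mbox{for all }\zeta\in\s,\ Z\in T\Sigma .
$$
Using $\dot\nu=Lu$ and $\dot\xi\nu=-\xi Lu$, this becomes
$$
\nabla^0_t\xi=-r^{-1}u\wedge Lu,\qquad
(m+\lambda/r^2)\,\nabla^0_tu\cdot Z=\lambda r^{-1}\langle Z\wedge Lu,\xi\rangle .
$$
Comparison with \eqref{Eq:Curves} gives
$$
C=0,\qquad\nabla=\nabla^0,\qquad F(Y,Z)=r^{-1}Z\wedge LY,\qquad\T=0 .
$$

\begin{proposition}
If $\Sigma$ is contained in a sphere or a hyperplane, some $\pi_\sigma$ is
Poisson. Otherwise no admissible bivector is twisted Poisson, and the system is
not hamiltonizable.
\end{proposition}

\begin{proof}
The form $F$ is skew if and only if $Y\wedge LY=0$ for all $Y$, that is, if and
only if $\Sigma$ is totally umbilic. So the second claim follows from
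Theorems~\ref{T:Twisted} and~\ref{T:Ham}. If $L=k\,\Id$ with $k$ constant, then
$F(Y,Z)=-(k/r)\,Y\wedge Z$ is parallel and $R^\nabla(Y,Z)=k^2\ad_{Y\wedge Z}$.
Hence Theorem~\ref{T:Ham}$(iii)$ holds with $f=1$ and
$[\xi,\zeta]_\s=-kr[\xi,\zeta]$.
\end{proof}

When $\Sigma$ is a sphere and $n\geq5$, this system satisfies neither of the
earlier hypotheses. The algebra $\mathfrak g=\so(n)$ is simple, so it has no
ideal of dimension $n-1$, and $(a)$ does not apply. A parallel section of $\s$
would commute with every $Y\wedge Z$ and hence vanish. So there is no nonzero
invariant horizontal gauge momentum, even locally, and $(b)$ does not apply.

\subsection{The Chaplygin sphere in $\R^n$}\label{Ss:Ball}

Consider a ball of mass $m$ and radius $r$, with center of mass at its center,
rolling without slipping on a hyperplane of $\R^n$. We allow any symmetric
positive definite inertia operator $\I:\so(n)\to\so(n)$. Those of physical
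bodies have the form $\I\Omega=J\Omega+\Omega J$ with $J$ symmetric. Here
$Q=\SO(n)\times\R^{n-1}$ and $G=\mathrm{SE}(n-1)$. Let $\Omega$ be the angular
velocity and $\gamma$ the unit normal to the hyperplane, both in the body
frame, and let $\delta=mr^2>0$. The reduced equations are \cite{FK,Jo,GN}
\begin{equation}\label{Eq:Ball}
\dot M=[M,\Omega],\qquad\dot\gamma=-\Omega\gamma,\qquad
M=\I\Omega+\delta\,(\Omega\gamma)\wedge\gamma,
\end{equation}
with energy $\Ham_0=\frac12\langle M,\Omega\rangle$.

\begin{theorem}\label{T:Ball}
For every $n\geq3$ and every $\I$, the system \eqref{Eq:Ball} satisfies the
conditions of Theorem~\ref{T:Twisted}. For $n\geq4$, the following are
equivalent.
\begin{enumerate}
\item[$(i)$] The system is hamiltonizable near a state of rest.
\item[$(ii)$] The operator $\I$ is $\mathrm{Ad}$-invariant. That is,
$\I=\lambda\,\Id$, or $n=4$ and $\I=\lambda\,\Id+\epsilon\,*$ with
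$|\epsilon|<\lambda$, where $*$ is the Hodge operator.
\item[$(iii)$] Some $\pi_\sigma$ is Poisson, so that the system is globally
hamiltonian in the original time.
\end{enumerate}
In particular, a physical ball in dimension $n\geq4$ is hamiltonizable if and
only if $J$ is a multiple of the identity.
\end{theorem}

We first compute the invariants, which also gives the first assertion.

\subsubsection*{The invariants}

We have $N=S^{n-1}$, $A=\so(n)\times S^{n-1}$ and
$$
\varrho(\Omega)=-\Omega\gamma,\qquad
g(\Omega,\Omega')=\langle\I\Omega,\Omega'\rangle
+\delta\,\Omega\gamma\cdot\Omega'\gamma,\qquad\s_\gamma=\so(\gamma^\perp).
$$
Let $[a,b]_\Lambda=[a,b]+\varrho(a)(b)-\varrho(b)(a)$, for
$a,b:S^{n-1}\to\so(n)$, be the Lie bracket of the action algebroid. Define
$\beta$ by $g(\beta(Y,Z),\Omega)=\delta\langle Y\wedge Z,\Omega\rangle$. For
the bracket $[a,b]_\Lambda+\beta(\varrho a,\varrho b)$ and constant sections
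$\Omega,\eta$, formula \eqref{Eq:Motion} gives
$$
\{\hat\eta,\Ham_0\}(\Omega)=\langle M,[\Omega,\eta]\rangle
+\delta\,\Omega\gamma\cdot\Omega\eta\gamma
-\delta\,\Omega\gamma\cdot\Omega\eta\gamma
=\langle[M,\Omega],\eta\rangle .
$$
Since $\hat\eta=\langle M,\eta\rangle$, this is \eqref{Eq:Ball}. So this
bracket is admissible, and Theorem~\ref{T:Twisted}$(iii)$ holds. This is the
bivector counterpart of the almost symplectic description in \cite{HGN}; for
$n=3$ see also \cite{BGN,Bal}.

Let $\I_\gamma:\s_\gamma\to\s_\gamma$ be $\I$ followed by the
$\langle\cdot,\cdot\rangle$-orthogonal projection to $\s_\gamma$. The
horizontal lift is $Y^h=\gamma\wedge Y+\alpha(Y)$, where $\alpha(Y)\in\s_\gamma$
is determined by
\begin{equation}\label{Eq:alpha}
\langle\I_\gamma\alpha(Y),\zeta\rangle=-\langle\I(\gamma\wedge Y),\zeta\rangle,
\qquad\zeta\in\s_\gamma .
\end{equation}
The section $[\gamma\wedge Y,\zeta]_\Lambda=[\gamma\wedge Y,\zeta]+Y(\zeta)$
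lies in $\s$, and its first summand is $\langle\cdot,\cdot\rangle$-orthogonal
to $\s$. So it equals $\nabla^0_Y\zeta$. Let $F_0$ be the 2-form in the
structure triple of $[\cdot,\cdot]_\Lambda$. By \eqref{Eq:InvTwisted},
\begin{equation}\label{Eq:BallInv}
\begin{aligned}
C(\xi;\zeta)&=\langle\I\xi,[\xi,\zeta]\rangle,&
\nabla_Y&=\nabla^0_Y+\ad_{\alpha(Y)},\\
F(Y,Z)&=F_0(Y,Z)+\delta\,\I_\gamma^{-1}(Y\wedge Z),\qquad&
\T(Y;Z)&=\delta\langle Y\wedge Z,\alpha(Y)\rangle,
\end{aligned}
\end{equation}
where $R^\nabla=\ad_{F_0}$ and $d^\nabla F_0=0$.

\subsubsection*{Hamiltonization}

\begin{proof}[Proof of Theorem~\ref{T:Ball}]
Clearly $(iii)$ implies $(i)$. Assume $(i)$. All objects in \eqref{Eq:O1} and
\eqref{Eq:O2} are real analytic, so these identities hold on the whole sphere.
We deduce $(ii)$ in three steps.

\smallskip
\noindent{\it Step 1: $C=0$.} Since $R^\nabla=\ad_{F_0}$, we have
$g(R^\nabla(Y,Z)\zeta,\zeta)=-C(\zeta;F_0(Y,Z))$. By \eqref{Eq:BallInv},
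identity \eqref{Eq:O1} becomes
$$
\delta\,C\big(\zeta;\I_\gamma^{-1}(Y\wedge Z)\big)=0 .
$$
The elements $\I_\gamma^{-1}(Y\wedge Z)$ span $\s_\gamma$, so $C=0$. This means
that, for every $\gamma$, the quadratic form $q(\xi)=\langle\I\xi,\xi\rangle$
on $\so(\gamma^\perp)$ is invariant under $\SO(\gamma^\perp)$.

\smallskip
\noindent{\it Step 2: the cases $n\neq5$.} The group $\SO(\gamma^\perp)$ is
transitive on the 2-planes of $\gamma^\perp$. So $q(x\wedge y)$ takes a single
value on the orthonormal pairs $x,y\in\gamma^\perp$. Since $n\geq4$, any two
hyperplanes through the origin share a 2-plane, so this value $\lambda>0$ does
not depend on $\gamma$. Put
$$
\Theta(x,y,z,w)=\langle(\I-\lambda\,\Id)(x\wedge y),z\wedge w\rangle .
$$
This tensor is skew in each pair, is symmetric under exchange of the pairs, and
satisfies $\Theta(x,y,x,y)=0$. Polarizing in $y$ gives $\Theta(x,y,x,w)=0$, so
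$\Theta$ is a 4-form. By Step 1, its restriction to each $\gamma^\perp$ is
$\SO(\gamma^\perp)$-invariant.

If $n=4$, then $\Theta$ is a multiple of the volume form, which gives $(ii)$.
If $n\geq6$, extend any orthonormal vectors $e_1,\dots,e_4$ to an orthonormal
system $e_1,\dots,e_5,\gamma$. The rotation that reverses $e_4$ and $e_5$ shows
that $\Theta(e_1,\dots,e_4)=0$. Hence $\I=\lambda\,\Id$.

\smallskip
\noindent{\it Step 3: the case $n=5$.} A 4-form on $\R^5$ is the Hodge dual of
a vector. So $\Theta=\epsilon\,e^0\wedge e^1\wedge e^2\wedge e^3$ in some
orthonormal basis $e_0,\dots,e_4$. We work at the point $\gamma=e_0$. There
$\Theta$ vanishes on $\gamma^\perp$, so $\I_\gamma=\lambda\,\Id$, and
\eqref{Eq:alpha} gives
\begin{equation}\label{Eq:alphaTheta}
\langle\alpha(Y_1),Y_2\wedge Y_3\rangle=-\lambda^{-1}\Theta(\gamma,Y_1,Y_2,Y_3).
\end{equation}
In particular $\T$, and hence $\theta_\T$, vanish at this point. Let
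$\Phi(Y,Z)=\I_\gamma^{-1}(Y\wedge Z)$. From \eqref{Eq:O2} and $d^\nabla F_0=0$
we get $d^\nabla\Phi=0$ at $e_0$.

The form $(Y,Z)\mapsto Y\wedge Z$ is $\nabla^0$-parallel and $\nabla^0$ is
torsion free. Hence, at $e_0$,
$$
d^\nabla\Phi(Y_1,Y_2,Y_3)=\sum_{\rm cyclic}\Big(
-\lambda^{-2}(\nabla^0_{Y_1}\I_\gamma)(Y_2\wedge Y_3)
+\lambda^{-1}[\alpha(Y_1),Y_2\wedge Y_3]\Big).
$$
The operator $\I_\gamma-\lambda\,\Id$ corresponds to the pullback of $\Theta$
to the sphere. A tangent field $Z$ that is parallel along a curve with velocity
$Y$ satisfies $\dot Z=-(Y\cdot Z)\gamma$. So $\nabla^0_Y\I_\gamma$ corresponds
to the 4-form $-Y^\flat\wedge{\bf i}_\gamma\Theta$. At $e_0$ this form is zero
for $Y=e_1,e_2$, and it is $\epsilon\,e^1\wedge e^2\wedge e^3\wedge e^4$ for
$Y=e_4$. Thus $(\nabla^0_{e_4}\I_\gamma)(e_1\wedge e_2)=\epsilon\,e_3\wedge e_4$.
By \eqref{Eq:alphaTheta},
$$
\alpha(e_1)=-\frac\epsilon\lambda\,e_2\wedge e_3,\qquad
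\alpha(e_2)=-\frac\epsilon\lambda\,e_3\wedge e_1,\qquad\alpha(e_4)=0,
$$
so that
$[\alpha(e_1),e_2\wedge e_4]=[\alpha(e_2),e_4\wedge e_1]
=\frac\epsilon\lambda\,e_3\wedge e_4$. Altogether,
$$
0=d^\nabla\Phi(e_4,e_1,e_2)=(-1+1+1)\,\frac{\epsilon}{\lambda^2}\,e_3\wedge e_4 .
$$
Hence $\epsilon=0$, and $(ii)$ is proved.

\smallskip
Finally assume $(ii)$, with $\epsilon=0$ if $n\neq4$. Then $\Theta$ is zero or
$\epsilon$ times the volume form of $\R^4$. At every point
$\I_\gamma=\lambda\,\Id$ and \eqref{Eq:alphaTheta} holds, so $C=0$ and $\T=0$.
The 3-form ${\bf i}_\gamma\Theta$ is zero or $\epsilon$ times the volume form
of $S^3$. Hence $\alpha$ is $\nabla^0$-parallel, and
$[e_2\wedge e_3,e_3\wedge e_1]=-e_1\wedge e_2$ shows that
$[\alpha(Y),\alpha(Z)]=-(\epsilon/\lambda)^2\,Y\wedge Z$. The curvature of
$\nabla^0$ is $\ad_{Y\wedge Z}$, so
$$
R^\nabla(Y,Z)=k\,\ad_{Y\wedge Z},\qquad k=1-\epsilon^2/\lambda^2>0 .
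$$
The center of $\so(n-1)$ is trivial, so $F_0(Y,Z)=k\,Y\wedge Z$. By
\eqref{Eq:BallInv}, $F=cF_0$ for the positive constant
$c=1+\delta/(k\lambda)$. Therefore Theorem~\ref{T:Ham}$(iii)$ holds with $f=1$
and $[\xi,\zeta]_\s=c^{-1}[\xi,\zeta]$, which proves $(iii)$.

For a physical ball, $q(e_i\wedge e_j)=J_i+J_j$ in an orthonormal eigenbasis of
$J$. These numbers are all equal only if $J$ is a multiple of the identity,
which gives the last assertion.
\end{proof}

\begin{remark}
Step 1 explains why $n=3$ is special: there $\s$ has rank one, so $C=0$ for
every $\I$. For $n\geq4$ and $\I$ not $\mathrm{Ad}$-invariant, the theorem
shows that a hamiltonization of the zero momentum level, such as the one in
\cite{Jo}, cannot be extended in the sense of Definition~\ref{D:Adm} to any
neighborhood of that level. It does not decide the conjecture of \cite{FK} that
\eqref{Eq:Ball} is integrable.
\end{remark}

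\appendix
\section{Appendix}

The following description of transitive Lie algebroids is classical, see
\cite{Mac}. We include the argument to fix the signs.

\begin{lemma}\label{L:App}
Let $\varrho':A\to TN$ be a surjective bundle map with kernel $\s$, and let
$\ell:TN\to A$ be a right inverse. The formulas
\begin{equation}\label{Eq:App}
[\xi,\zeta]=[\xi,\zeta]_\s,\qquad[\ell Y,\zeta]=\nabla'_Y\zeta,\qquad
[\ell Y,\ell Z]=\ell[Y,Z]+F_0(Y,Z)
\end{equation}
give a bijection between Lie brackets with anchor $\varrho'$ and structure
triples $([\cdot,\cdot]_\s,\nabla',F_0)$.
\end{lemma}

\begin{proof}
The Jacobi identity for $a,b,hc$ and the Leibniz rule give
$\varrho'[a,b]=[\varrho'a,\varrho'b]$. So a Lie bracket has the form
\eqref{Eq:App} for a fiberwise skew bracket $[\cdot,\cdot]_\s$, a connection
$\nabla'$ on $\s$ and $F_0\in\Omega^2(N;\s)$. Conversely, any three such
objects define a bracket with anchor $\varrho'$, since each section is uniquely
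of the form $\xi+\ell Y$. The Jacobi identity on three sections of $\s$ says
that the fibers are Lie algebras. On the triples $(\ell Y,\xi,\zeta)$,
$(\ell Y,\ell Z,\zeta)$ and $(\ell Y_1,\ell Y_2,\ell Y_3)$ it is, respectively,
each of the three equations in \eqref{Eq:Structure}.
\end{proof}

\end{document}
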